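# $\mathcal Z$-stability and nuclear dimension for higher-rank graphs and commuting local homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Faurot's characterization of $\mathcal Z$-stable graph algebras to higher-rank graphs, and to actions of $\mathbb N^k$ by local homeomorphisms of finite-dimensional spaces. The main step is a bound on nuclear dimension that needs no aperiodicity, simplicity or pure infiniteness. We assume a very weak growth condition. It is automatic for compact spaces and for $k$-graphs of bounded valence, and it is not needed for ordinary graphs.

## 1. Introduction

### Previous results

Let $E$ be a countable row-finite graph. Faurot [F] proved that if $E$ is acyclic, or $C^*(E)$ has finitely many ideals, then three properties are equivalent: $C^*(E)$ is $\mathcal Z$-stable; $C^*(E)$ has no elementary subquotient; $E$ has "distinct detours". For finite $E$ he showed that these algebraic properties are equivalent to $\mathcal O_\infty$-stability, and to $E$ having Condition (K) and no sources. In general he showed that Condition (K) together with distinct detours is equivalent to pureness and to the absence of elementary subquotients. He conjectured that it is also equivalent to $\mathcal Z$-stability.

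That conjecture now follows from other work. Graph algebras have nuclear dimension at most $2$, by [FS] under Condition (K) and by [EFS] in general. A recent preprint of OpenAI proves the following.

**Theorem O** ([O]). *A separable nuclear C\*-algebra with no nonzero elementary subquotient has finite nuclear dimension if and only if it is $\mathcal Z$-stable.*

Beyond ordinary graphs, the missing ingredient is finite nuclear dimension. To my knowledge, regularity was known only in special cases, chiefly these:

- Purely infinite $k$-graph algebras of topological dimension zero are $\mathcal O_\infty$-stable and have nuclear dimension one (Pask [P]). *Unital* simple $k$-graph algebras are stably finite or purely infinite [PSS].
- Actions of $\mathbb Z^k$ by *homeomorphisms* of finite-dimensional spaces give crossed products of finite nuclear dimension (Hirshberg–Wu [HW1, HW2]).
- For a *single* non-invertible map there are results for minimal maps [GHK], certain product maps [ES], and subshifts [We].

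### New results

Let $X$ be a second countable locally compact Hausdorff space of covering dimension $d<\infty$. Let $T_1,\dots,T_k\colon X\to X$ be commuting local homeomorphisms, not necessarily surjective. The Deaconu–Renault groupoid is
$$G=\{(x,u-v,y): u,v\in\mathbb N^k,\ T^ux=T^vy\}.$$
Write $\mathbf 1=(1,\dots,1)$ and $B_L=\{0,\dots,L\}^k$. For compact $K\subseteq X$ put
$$K_L=\bigcup_{u\in B_L}T^uK,\qquad \Delta_K(L)=\max_{i,z}|T_i^{-1}(z)\cap K_L|.$$
Let $\log^*n$ be the number of applications of $\log_2$ needed to bring $n$ to at most $1$. Call $T$ **tame** if
$$\liminf_{L\to\infty}\frac{\log^*\Delta_K(L)}{L}=0\quad\text{for every compact }K.$$
Bounded-to-one actions are tame. In particular, *every* action on a compact space is tame.

**Theorem A.** *If $T$ is tame, then*
$$\dim_{\rm nuc}C^*(G)+1\le (d+1)^2\sum_{j=0}^k3^{k-j}(j+1)<3^{k+1}(d+1)^2 .$$
*For every continuous $\mathbb T$-valued $2$-cocycle $\omega$, the nuclear dimension of $C^*(G,\omega)$ is also bounded in terms of $k$ and $d$.*

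**Theorem B.** *If $T$ is tame, the following are equivalent.*

1. *No $G$-orbit has an isolated point in its relative topology.*
2. *$C^*(G)$ has no nonzero elementary subquotient.*
3. *$C^*(G)$ is pure.*
4. *$C^*(G)$ is $\mathcal Z$-stable.*

*Conditions (2)–(4) are also equivalent for $C^*(G,\omega)$.*

**Corollary C.** *Let $\Lambda$ be a countable row-finite $k$-graph with no sources. Assume one of the following:*

- *$k=1$;*
- *$\sup_{v,i}|\Lambda^{e_i}v|<\infty$;*
- *$\log^*|v\Lambda^{n\mathbf 1}|=o(n)$ for each vertex $v$.*

*Then $\dim_{\rm nuc}C^*(\Lambda)<3^{k+1}$. Moreover, $\mathcal Z$-stability, pureness, and the absence of elementary subquotients are each equivalent to the following detour condition, in which $T$ is the shift:*

> **(D)** *For every infinite path $x$ there are $m\in\mathbb N^k$ and $\lambda\in x(0)\Lambda x(m)$ with $\lambda\,T^m(x)\ne x$.*

*If $C^*(\Lambda)$ is simple, unital or not, then it is elementary or $\mathcal Z$-stable, and hence stably finite or purely infinite.*

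The third hypothesis allows path counts to grow like any fixed tower of exponentials.

**Corollary D.** *Let $\Lambda$ be a row-finite $k$-graph with finitely many vertices, no sources, and coordinate matrices $A_1,\dots,A_k$. The following are equivalent: $C^*(\Lambda)$ is $\mathcal Z$-stable; $C^*(\Lambda)$ is $\mathcal O_\infty$-stable; the directed graph with adjacency matrix $A_1\cdots A_k$ has Condition (K).*

For $k=1$, Corollaries C and D recover Faurot's theorems and conjecture, and I claim no novelty for that case. What is new is Theorem A and the resulting characterizations in higher rank and for non-invertible dynamics with arbitrary periodic points. I do not know whether the growth condition can be dropped when $k\ge2$.

Theorem O is used only for (2)$\Rightarrow$(4) in Theorem B and its counterpart in Corollary C, and only when there are infinitely many gauge-invariant ideals. Everything else is independent of it.

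### Method

Following Hirshberg and Wu [HW1], we separate short periods from long ones using a quasicentral approximate unit. For non-invertible maps, the orbit of a periodic point may be dense, so short periods do not define a quotient of $C^*(G)$. The key observation, Lemma 3.1(b), is that they do define a quotient of the algebra of a large *open subgroupoid*. We then induct on the rank of the group of periods.

The covers we use combine marker boxes as in [Sz] with partitions of unity as in [GWY]. The markers come from a local algorithm run along forward orbits. Local algorithms for monoid actions appear in the Borel setting in [SWY]; see also [Wa].

## 2. Approximation lemmas

In Sections 2–5 we fix a normalized cocycle $\omega$ and omit it from the notation. The groupoid $G$ is étale and amenable [SW], so its locally closed étale subgroupoids are amenable too. For these groupoids, full and reduced algebras agree, open subgroupoids give subalgebras, and open invariant sets of units give short exact sequences.

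Maps are applied to finite tuples entrywise, and the norm of a tuple is the largest norm of an entry. For tuples $a$ in $A$ and $b$ in $B$, write
$$a\rightsquigarrow_{n,\varepsilon}b$$
if there are finite-dimensional algebras $F_l$, completely positive contractive (c.p.c.) maps $\psi_l\colon A\to F_l$, and c.p.c. order zero maps $\varphi_l\colon F_l\to B$, for $1\le l\le n$, with
$$\Big\|\sum_l\varphi_l\psi_l(a)-b\Big\|<\varepsilon .$$
Thus $\dim_{\rm nuc}A\le n-1$ means that $a\rightsquigarrow_{n,\varepsilon}a$ for all $a$ and $\varepsilon$. We use two rules.

- **(R1)** The algebras $A$ and $B$ may be enlarged, by Arveson's extension theorem. If $\theta$ is c.p.c. and $\theta(a)\rightsquigarrow_{n,\varepsilon}b$, then $a\rightsquigarrow_{n,\varepsilon}b$.
- **(R2)** If $a\rightsquigarrow_{n,\varepsilon}b$ and $a\rightsquigarrow_{n',\varepsilon'}b'$, then $a\rightsquigarrow_{n+n',\varepsilon+\varepsilon'}b+b'$.

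C.p.c. order zero maps from finite-dimensional algebras lift along quotient maps (see [WZ]). The next two lemmas are standard consequences; compare [WZ, Proposition 2.9] and [HW1].

**Lemma 2.1.** *Let $J$ be an ideal of $B$, and let $(e_t)_{t\in\mathbb N}$ be an approximate unit of positive contractions for $J$ that is quasicentral in $B$. Let $b$ be a tuple in $B$ whose image $\dot b$ in $B/J$ satisfies $\dot b\rightsquigarrow_{n,\varepsilon}\dot b$. Then $b\rightsquigarrow_{n,\varepsilon}b-e_t^{1/2}be_t^{1/2}$ for large $t$.*

*Proof.* Lift the given maps $\varphi_l$ to order zero maps $\tilde\varphi_l$ into $B$, and put $w_t=(1-e_t)^{1/2}$. By quasicentrality, $(w_t\tilde\varphi_l(\cdot)w_t)_t$ defines a c.p.c. order zero map into $\ell^\infty(B)/c_0(B)$. Lift it to a sequence of c.p.c. order zero maps $\varphi_{l,t}$. Then
$$\limsup_t\Big\|\sum_l\varphi_{l,t}\psi_l(\dot b)-w_tbw_t\Big\|\le\Big\|\sum_l\varphi_l\psi_l(\dot b)-\dot b\Big\|<\varepsilon .$$
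Finally, $w_tbw_t+e_t^{1/2}be_t^{1/2}\to b$. ∎

**Lemma 2.2.** *Let $Q$ be a second countable locally compact Hausdorff space with $\dim Q\le d$. If every fibre of a $C_0(Q)$-algebra $B$ has nuclear dimension at most $n-1$, then $\dim_{\rm nuc}B+1\le(d+1)n$.*

*Proof.* Fix $b$ and $\varepsilon$. For $y\in Q$, approximate $b(y)$ in the fibre and lift the order zero maps to $B$. This gives a map $\theta_y=\sum_{l\le n}\varphi_{y,l}\psi_{y,l}\colon B\to B$. By upper semicontinuity, $\|(\theta_y(b)-b)(y')\|<\varepsilon$ for $y'$ in a neighbourhood $V_y$ of $y$.

Choose finitely many $f_\alpha\in C_c(V_{y_\alpha})_+$ whose sum is at most $1$ and equals $1$ on the compact set $\{y:\|b(y)\|\ge\varepsilon\}$. We may choose them in $d+1$ families, each with pairwise disjoint supports. Then $\sum_\alpha f_\alpha\theta_{y_\alpha}(b)$ is within $\varepsilon$ of $b$. For each family and each $l$, the maps $f_\alpha\varphi_{y_\alpha,l}$ combine into a single c.p.c. order zero map. ∎

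Put
$$G_p=\{(x,u-v,y):u,v\in B_p,\ T^ux=T^vy\}.$$
These open sets increase to $G$. A **$(p,U)$-tuple** is a finite tuple of compactly supported continuous functions, each bounded by $1$, supported in an open bisection, and supported in $G_p|_U$. We use the term both for $G$ and for étale restrictions of $G$.

For such a tuple $a$ and a continuous $[0,1]$-valued function $h$ on the unit space, write $a^h=h^{1/2}ah^{1/2}$. The norm of a function supported in a bisection is its supremum norm. So if $\sum_lh_l=1$ on the ranges and sources of $\operatorname{supp}a$, then
$$\Big\|a-\sum_la^{h_l}\Big\|\le\frac12\sup_{(x,g,y)\in\operatorname{supp}a}\ \sum_l|h_l(x)-h_l(y)|.\tag{1}$$
Indeed, $1-\sum_l\sqrt{h_l(x)h_l(y)}=\frac12\sum_l\big(\sqrt{h_l(x)}-\sqrt{h_l(y)}\big)^2$.

Let $\delta_j$ bound the nuclear dimension of all twisted group algebras of $\mathbb Z^j$. A finite bound exists, because these are quotients of the C\*-algebra of the free two-step nilpotent group on $j$ generators, which has finite nuclear dimension [EM]. When $\omega$ is trivial, only $C(\mathbb T^j)$ will occur, and we take $\delta_j=j$. Put
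$$n_j=3^{k-j}(d+1)^2(\delta_j+1).$$

## 3. Periodic sets

For a subgroup $H\le\mathbb Z^k$ and $N\in\mathbb N$, let
$$X(H,N)=\{x: T^ux=T^vx\text{ whenever }u,v\ge N\mathbf 1\text{ and }u-v\in H\}.$$
This set is closed and forward invariant, and
$$u\in B_M,\quad T^ux\in X(H,N)\quad\Longrightarrow\quad x\in X(H,N+M).\tag{2}$$
In particular, if one endpoint of an element of $G_p$ lies in $X(H,N)$, then the other lies in $X(H,N+p)$.

Let $P(j,R)$ be the set of $x$ for which
$$\{u-v:u,v\in B_R,\ T^ux=T^vx\}$$
spans a space of dimension at least $j$. This set is closed. Also $P(0,R)=X$ and $P(k+1,R)=\emptyset$.

**Lemma 3.1.**

(a) *$X(H,N)$ is relatively open in $X(H,N+M)$.*

(b) *For $Y=X(H,N)$, the subgroupoid $G|_Y\cup G|_{X\setminus Y}$ is open in $G$. In particular, $G|_Y$ is étale.*

(c) *Given $j$ and $R$, there are $N$ and finitely many subgroups $H_i$ of rank $j$, with distinct rational spans, such that $P(j,R)\subseteq\bigcup_iX(H_i,N)$.*

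(d) *Let $H$ have rank $j$, fix $N$, and let $R'$ be sufficiently large. If $x\in X(H,N)\setminus P(j+1,R')$ and $T^ux=T^vx$ with $u,v\in B_{R'}$, then $u-v\in\mathbb QH$.*

*Proof.* By Dickson's lemma, the monoid $\{(u,v)\in\mathbb N^{2k}:u-v\in H\}$ has finitely many minimal nonzero elements $(u_\alpha,v_\alpha)$. They generate it. Hence $X(H,N)$ is defined by the finitely many equations
$$T^{N\mathbf 1+u_\alpha}x=T^{N\mathbf 1+v_\alpha}x .$$

(a) Let $x'\in X(H,N+M)$ be close to $x\in X(H,N)$. The points $T^{N\mathbf 1+u_\alpha}x'$ and $T^{N\mathbf 1+v_\alpha}x'$ are both close to $T^{N\mathbf 1+u_\alpha}x$. They have the same image under the locally injective map $T^{M\mathbf 1}$, so they are equal.

(b) The set $G|_{X\setminus Y}$ is open. Given $p$, part (a) provides an open set $V$ with $V\cap X(H,N+p)=Y$. The open set $G_p|_V$ contains $G_p|_Y$. If one endpoint of an element of $G_p|_V$ lies in $Y$, the other lies in $V\cap X(H,N+p)=Y$. This proves openness. Finally, $G|_Y$ is the restriction of this open subgroupoid to a closed invariant set, so it is étale.

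(c) Consider the finitely many lists of $j$ pairs in $B_R\times B_R$ with linearly independent differences. For each subspace spanned by the differences of such a list, let $H$ be the intersection of the groups generated by the differences of the lists with that span. Then $H$ has rank $j$.

Each $x\in P(j,R)$ satisfies $T^ux=T^vx$ for all pairs $(u,v)$ in some list. For these pairs, $T^wx=T^{w\pm(u-v)}x$ whenever $w\ge R\mathbf 1$. For the corresponding $H$, write each $u_\alpha-v_\alpha$ as a signed sum of at most $c$ differences from the list. The defining equations then give $x\in X(H,(c+1)R)$. One value of $c$ serves for all lists.

(d) Take $R'$ so large that a basis of $H$ consists of differences of elements of $\{N,\dots,R'\}^k$. A further period $u-v\notin\mathbb QH$ would put $x$ in $P(j+1,R')$. ∎

## 4. Colourings

**Lemma 4.1.** *There are $G$-invariant sets $Z_0,\dots,Z_d$ of dimension at most $0$ that cover $X$.*

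*Proof.* Let $X'$ be invariant and $\sigma$-compact, of dimension at most $i$. Choose a countable base of $X'$ whose boundaries in $X'$ have dimension at most $i-1$. Let $X''$ be the saturation of the union of these boundaries.

Since $G$ is a countable union of compact bisections, $X''$ is a countable union of compact sets of dimension at most $i-1$. By the countable sum theorem, $\dim X''\le i-1$. The invariant set $X'\setminus X''$ has a base of clopen sets. Start with $X'=X$ and iterate. ∎

A colouring is *proper* if adjacent points receive different colours.

**Lemma 4.2.** *Let $C$ be a compact metric space with a closed, symmetric, irreflexive adjacency relation in which each point has fewer than $n$ neighbours. Let $Z\subseteq C$ have dimension at most $0$ and contain all neighbours of its points. Then some open set containing $Z$ has a locally constant proper $n$-colouring.*

*Proof.* Any finite family of open sets $V_i$ covering $Z$ can be shrunk to a disjoint open family covering $Z$. To see this, partition $Z$ into relatively clopen sets $Z^i\subseteq V_i$ and take
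$$\{y\in V_i:\operatorname{dist}(y,Z^i)<\operatorname{dist}(y,Z\setminus Z^i)\}.$$

Every point has a neighbourhood containing no adjacent pair. So $Z$ is covered by finitely many disjoint open sets $O_1,\dots,O_m$, none containing an adjacent pair. Suppose $m>n$. For $i\le n$ let
$$V_i=\Big\{y\in O_m:\text{all neighbours of $y$ lie in }\bigcup_{l\ne i}O_l\Big\}.$$
These sets are open by compactness, and they cover $Z\cap O_m$ by the degree bound. Shrink them to disjoint open sets $V_i'$ covering $Z\cap O_m$. Replace $O_i$ by $O_i\cup V_i'$ for $i\le n$, and discard $O_m$. This lowers $m$ by one. ∎

The next lemma is the colour reduction of Cole–Vishkin [CV] and Goldberg–Plotkin–Shannon [GPS]. Let $\Gamma$ be an abelian group and $S\subseteq\Gamma\setminus\{0\}$ a finite symmetric set. Call $\gamma,\gamma'$ adjacent if $\gamma-\gamma'\in S$. Let $S_t$ be the set of sums of at most $t$ elements of $S$.

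**Lemma 4.3.** *There is a constant $c=c(S)$ such that for every $n\ge2$ there are $t\le c+2\log^*n$ and a map $\Phi\colon\{1,\dots,n\}^{S_t}\to\{0,1\}$ with the following property. Given a proper $n$-colouring $\chi$ of a set $D\subseteq\Gamma$, call $\gamma$ marked if $\gamma+S_t\subseteq D$ and $\Phi(\chi(\gamma+\cdot))=1$. Whenever $\gamma+S_{t+1}\subseteq D$, the point $\gamma$ is marked if and only if none of its neighbours is marked.*

*Proof.* If $S=\emptyset$, mark everything. Otherwise we proceed in rounds, in each of which a point inspects only itself and its neighbours.

Write colours in binary. For each $\sigma\in S$, record the first position at which $\chi(\gamma)$ and $\chi(\gamma+\sigma)$ differ, together with the digit of $\chi(\gamma)$ there. This record is the new colour of $\gamma$. The $\sigma$-entries of the records of $\gamma$ and $\gamma+\sigma$ cannot agree, so the new colouring is proper. It uses at most $(2\lceil\log_2n\rceil)^{|S|}$ colours.

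For $n$ above a constant $c$, two such rounds leave at most $\log_2n$ colours. Thus at most $2\log^*n$ rounds leave at most $c$ colours. Now run $c$ further rounds. In the $i$th, mark each point of colour $i$ that has no marked neighbour. ∎

## 5. Proof of Theorem A

Assume that $T$ is tame. Fix a nonempty relatively compact open set $O\subseteq X$, an integer $p\ge1$, and $\varepsilon>0$. Put $K=\overline O$.

### One periodic set

**Proposition 5.1.** *Let $H$ have rank $j$ and let $Y=X(H,N)$. For all sufficiently large $R'$, the set $W=(Y\cap O)\setminus P(j+1,R')$ has the following property. Every $(p,W)$-tuple $a$ on $G|_W$ satisfies $a\rightsquigarrow_{n_j,\varepsilon}a$ in $C^*(G|_W)$.*

*Proof.* **Step 1: constants.** All constants are chosen before $a$.

Put $q=k-j$ and $\Gamma=\mathbb Z^k/H$. Choose a surjective homomorphism $\pi\colon\Gamma\to\mathbb Z^q$ with finite kernel, and put $|\gamma|=\|\pi\gamma\|_\infty$. We also apply $\pi$ and $|\cdot|$ to elements of $\mathbb Z^k$.

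Let $\nu=3^q(d+1)$. Choose positive integers $\rho,\beta,\kappa$, in this order, so that:

- $\rho>\nu/\varepsilon$;
- $\beta\ge\rho|g|$ for all $g\in\{-p,\dots,p\}^k$;
- every $\gamma$ with $|\gamma|\le14\beta$ has a representative in $\{-\kappa,\dots,\kappa\}^k$.

Put
$$S=\{\gamma\in\Gamma:0<|\gamma|\le12\beta\},\qquad n(L)=(\kappa+1)^{2k}\Delta_K(L)^{k\kappa}+1 .$$
Let $t=t(L)$ and $\Phi$ be given by Lemma 4.3 for $n(L)$ colours. Then $t(L)\le2\log^*\Delta_K(L)+\text{const}$. By tameness we can fix $L$ with
$$\lfloor L/2\rfloor\ge N+p+(t+3)\kappa.\tag{3}$$
Let $R'\ge L$ be large enough for Lemma 3.1(d).

Put $o=\lfloor L/2\rfloor\mathbf 1$. Let $D\subseteq\Gamma$ be the image of $\{m\in\mathbb Z^k:\|m\|_\infty\le(t+2)\kappa\}$. Then $\gamma+S_{t+1}\subseteq D$ whenever $|\gamma|\le14\beta$. For $x\in Y$ and $\gamma\in D$, define
$$x[\gamma]=T^{o+m}x,$$
where $m$ is any representative of $\gamma$ with $o+m\ge N\mathbf 1$. This does not depend on $m$, because $x\in Y$. By (3) we can arrange $o+m\ge(N+p)\mathbf 1$. Consequently
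$$x[\gamma+g]=y[\gamma]\qquad\text{for }(x,g,y)\in G_p|_Y\text{ and }\gamma,\gamma+g\in D.\tag{4}$$

**Step 2: markers.** Let $a$ be given. Choose a compact set $C\subseteq W$ whose interior in $W$ contains the ranges and sources of $\operatorname{supp}a$. On $K_L$, declare $T^ux$ and $T^vx$ adjacent whenever
$$x\in C,\qquad u,v\in B_L,\qquad\|u-v\|_\infty\le\kappa,\qquad\pi(u-v)\ne0 .$$
This relation is closed and symmetric. It is irreflexive by Lemma 3.1(d).

To bound its degree, let $y=T^ux$ and $y'=T^vx$ be as above. Put $u'=(u\vee v)-u$ and $v'=(u\vee v)-v$. Then $u',v'\in B_\kappa$ and $T^{u'}y=T^{v'}y'$. Moreover, $T^wy'\in K_L$ for $0\le w\le v'$. Given $y,u',v'$, there are therefore at most $\Delta_K(L)^{k\kappa}$ choices of $y'$. So each point has fewer than $n(L)$ neighbours.

Take $Z_0,\dots,Z_d$ from Lemma 4.1. Lemma 4.2 gives locally constant proper $n(L)$-colourings $\chi_i$ of relatively open sets $O_i\subseteq K_L$ containing $Z_i\cap K_L$. The set
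$$C_i=\{x\in C:x[\gamma]\in O_i\text{ for all }\gamma\in D\}$$
is open in $C$ and contains $C\cap Z_i$.

By (3), adjacent elements of $D$ have representatives $m,m'$ with $\|m-m'\|_\infty\le\kappa$ and $o+m,o+m'\in\{N,\dots,L\}^k$. Hence, for $x\in C_i$, the map $\gamma\mapsto\chi_i(x[\gamma])$ is a proper colouring of $D$. Apply $\Phi$ to it and put
$$M_i(x)=\{\pi\gamma:|\gamma|\le14\beta,\ \gamma\text{ is marked}\}\subseteq\mathbb Z^q .$$
This set depends locally constantly on $x$. Lemma 4.3 and (4) give three properties.

(i) $M_i(x)$ contains a point of norm at most $12\beta$.

(ii) Distinct points of $M_i(x)$ are more than $12\beta$ apart.

(iii) If $(x,g,y)\in G_p|_{C_i}$, $w\in M_i(y)$ and $\|w+\pi g\|_\infty\le14\beta$, then $w+\pi g\in M_i(x)$.

**Step 3: a cover and a partition of unity.** There are $\nu$ pairs $l=(i,z)$ with $0\le i\le d$ and $z\in\{-8\beta,0,8\beta\}^q$. For each, let
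$$V_l=\{x\in C_i:M_i(x)\text{ has a point within }5\beta\text{ of }z\}.$$
This set is open in $C$. By (ii) the point in question is unique; call it $\ell(x)$. The function $\ell$ is locally constant on $V_l$.

If $(x,g,y)\in G_p|_{V_l}$, then $\ell(y)+\pi g$ lies in $M_i(x)$ by (iii), and it is within $11\beta$ of $\ell(x)$. By (ii),
$$\pi g=\ell(x)-\ell(y).\tag{5}$$

For $F\subseteq C$, let $\mathcal N(F)$ be the set of points of $C$ joined to a point of $F$ by an element of $G_p$. This joining relation is closed, symmetric and reflexive. So $\mathcal N$ preserves compactness, and each set $\{x:\mathcal N^\tau(\{x\})\subseteq V_l\}$ is open in $C$.

For $\tau=\rho$ these sets cover $C$. Indeed, let $x\in C\cap Z_i$. By (i), some point of $M_i(x)$ is within $4\beta$ of some $z$. All of $\mathcal N^\rho(\{x\})$ lies in $C\cap Z_i$, by invariance of $Z_i$. By (iii), each step moves that marker by at most $\beta/\rho$. Hence $\mathcal N^\rho(\{x\})\subseteq V_{(i,z)}$.

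Choose compact sets $F_l$ covering $C$ with $\mathcal N^\rho(F_l)\subseteq V_l$. By Urysohn's lemma, recursively choose continuous functions $f_{l,1},\dots,f_{l,\rho}\colon C\to[0,1]$ with
$$f_{l,1}=1\text{ on }F_l,\qquad f_{l,\tau+1}=1\text{ on }\mathcal N(\operatorname{supp}f_{l,\tau}),\qquad\mathcal N^{\rho-\tau}(\operatorname{supp}f_{l,\tau})\subseteq V_l .$$
Put $f_l=\rho^{-1}\sum_\tau f_{l,\tau}$. If $x$ and $y$ are joined, then $f_{l,\tau}(x)\le f_{l,\tau+1}(y)$, and so $|f_l(x)-f_l(y)|\le1/\rho$. Also $\sum_lf_l\ge1$. Thus the functions $h_l=f_l/\sum_{l'}f_{l'}$ satisfy
$$\sum_l|h_l(x)-h_l(y)|\le2\nu/\rho .$$
Extend them to continuous functions $W\to[0,1]$. By (1),
$$\Big\|a-\sum_la^{h_l}\Big\|\le\nu/\rho<\varepsilon.\tag{6}$$

**Step 4: the local algebras.** Fix $l$, and let $V$ be the intersection of $V_l$ with the interior of $C$ in $W$. Define
$$\Omega=\big\{(x,g,y)\in V\times\mathbb Z^k\times V:\ \pi g=\ell(x)-\ell(y),\ \ x[\gamma+g]=y[\gamma]\text{ for all }\gamma\in\pi^{-1}(\ell(y))\big\}.$$
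Here $\pi^{-1}(\ell(y))$ is a nonempty finite subset of $D$. One of these equations gives $(x,g',y)\in G$ for some $g'\in g+H$. Since $\{x\}\times H\times\{x\}\subseteq G$, we get $\Omega\subseteq G$.

It is immediate from the definition that $\Omega$ is a subgroupoid with unit space $V$. By (4) and (5) it contains $G_p|_V$, and hence the support of $a^{h_l}$.

*$\Omega$ is open in $G|_W$.* Let $(x,g,y)\in\Omega$, with $g=u-v$ and $T^ux=T^vy$. A nearby element $(x',g,y')\in G|_W$ has endpoints in $V$ with the same values of $\ell$, and satisfies $T^ux'=T^vy'$. Since $x'\in Y$, it follows that
$$T^v(x'[\gamma+g])=T^v(y'[\gamma])\qquad\text{for }\gamma\in\pi^{-1}(\ell(y)).$$
Both arguments are close to $y[\gamma]$, so they are equal by local injectivity of $T^v$.

*The orbit space $Q=V/\Omega$.* Only finitely many classes $g+H$ occur in $\Omega$. Hence the orbit relation is closed in $V\times V$. The orbits are finite, because each $T^u$ is finite-to-one on $C$. The quotient map is open, so $Q$ is second countable, locally compact and Hausdorff.

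Suppose an orbit has exactly $m$ points, and choose disjoint neighbourhoods of them. Every nearby orbit meets all of these neighbourhoods. If it also has $m$ points, it meets each exactly once. So the set of orbits with $m$ points is locally closed, and the quotient map is locally injective over it. Thus $Q$ is a countable union of compact sets homeomorphic to subsets of $X$, and $\dim Q\le d$.

*The fibres.* Each isotropy group of $\Omega$ lies between $H$ and $\mathbb QH\cap\mathbb Z^k$, so it is isomorphic to $\mathbb Z^j$. The algebra $C^*(\Omega)$ is a $C_0(Q)$-algebra. Its fibre at an orbit is the algebra of the restriction to that orbit, which is a matrix algebra over a twisted group algebra of $\mathbb Z^j$. Lemma 2.2 gives
$$\dim_{\rm nuc}C^*(\Omega)+1\le(d+1)(\delta_j+1).$$

The tuple $a^{h_l}$ lies in $C^*(\Omega)$ and is the image of $a$ under a c.p.c. map. By (R1), $a\rightsquigarrow_{(d+1)(\delta_j+1),\eta}a^{h_l}$ for every $\eta>0$. Now (R2) and (6) finish the proof. ∎

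### Lowering the rank

**Proposition 5.2.** *Given $0\le j\le k$ and $R$, there is $R'$ with the following property. For every $(p,O\setminus P(j+1,R'))$-tuple $a$ there is a c.p.c. map $\theta\colon C^*(G)\to C^*(G)$ such that $\theta(a)$ is a $(p,O\setminus P(j,R))$-tuple and*
$$a\rightsquigarrow_{n_j,2\varepsilon}a-\theta(a).$$

*Proof.* Take $H_i$ and $N$ from Lemma 3.1(c), and put $P=\bigcup_iX(H_i,N)\supseteq P(j,R)$. Choose an integer $M>2kp/\varepsilon$ and put $Y_i=X(H_i,N+M+p)$.

Choose $R'$ so large that Proposition 5.1 applies to every $Y_i$, and that $Y_i\cap Y_{i'}\subseteq P(j+1,R')$ for $i\ne i'$. The latter is possible because the spans of the $H_i$ are distinct. Put
$$U=O\setminus P(j+1,R'),\qquad W_i=Y_i\cap U,\qquad U_0=U\setminus\bigcup_iW_i .$$
The sets $W_i$ are disjoint and closed in $U$. By Lemma 3.1(b),
$$\mathcal L=G|_{U_0}\cup\bigcup_iG|_{W_i}=G|_U\cap\bigcap_i\big(G|_{Y_i}\cup G|_{X\setminus Y_i}\big)$$
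is an open subgroupoid of $G$. It gives an exact sequence
$$0\to C^*(G|_{U_0})\to C^*(\mathcal L)\to\bigoplus_iC^*(G|_{W_i})\to0.\tag{7}$$

We next cut $a$ into a part supported in $\mathcal L$ and a part supported away from $P$. Let $C\subseteq U$ be the compact set of ranges and sources of $\operatorname{supp}a$. The set
$$F=C\cap\bigcup_i\big(Y_i\setminus X(H_i,N+M)\big)$$
is compact by Lemma 3.1(a). By (2) and the disjointness of the $W_i$, the compact set $\bigcup_{u\in B_M}T^uF$ misses $P$. Choose a continuous $f\colon X\to[0,1]$ equal to $0$ near this compact set and equal to $1$ near $P$. Put
$$h=(M+1)^{-k}\sum_{u\in B_M}f\circ T^u .$$
Then $h=0$ near $F$. Since $P$ is forward invariant, $h=1$ near $P$.

We have $\|h\circ T_i-h\|_\infty\le1/(M+1)$. So $|h(x)-h(y)|\le2kp/(M+1)$ for $(x,g,y)\in G_p$, and (1) gives
$$\|a-a^h-a^{1-h}\|<\varepsilon.\tag{8}$$

Both endpoints of an element of $\operatorname{supp}a^h$ lie in $C\setminus F$. If one lies in $Y_i$, then it lies in $X(H_i,N+M)$, and so the other lies in $Y_i$. Hence $a^h$ is supported in $\mathcal L$.

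The restriction of $a^h$ to $G|_{W_i}$ is a $(p,W_i)$-tuple. Apply Proposition 5.1 and take direct sums. The image $b$ of $a^h$ in the quotient in (7) then satisfies $b\rightsquigarrow_{n_j,\varepsilon}b$.

The convex set $\{e\in C_c(U_0):0\le e\le1\}$ contains an approximate unit for the ideal in (7). By the Arveson–Akemann–Pedersen convexity argument, it contains one that is quasicentral in $C^*(\mathcal L)$. Lemma 2.1 and (R1) now give such a function $e$ with
$$a\rightsquigarrow_{n_j,\varepsilon}a^h-a^{eh}.$$

Define
$$\theta(x)=(1-h)^{1/2}x(1-h)^{1/2}+(eh)^{1/2}x(eh)^{1/2}.$$
This map is c.p.c. because $1-h+eh\le1$. By (8), $a\rightsquigarrow_{n_j,2\varepsilon}a-\theta(a)$. The tuple $\theta(a)$ has norm at most $1$, and $\theta$ does not enlarge supports. Both $1-h$ and $e$ vanish near $P$. So $\theta(a)$ is a $(p,O\setminus P(j,R))$-tuple. ∎

### Conclusion

Put $R_0=0$. For $j=0,\dots,k$, let $R_{j+1}$ be the number $R'$ given by Proposition 5.2 for $j$ and $R_j$.

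Let $a$ be any $(p,O)$-tuple and put $a_{k+1}=a$. Since $P(k+1,R_{k+1})=\emptyset$, we can apply Proposition 5.2 for $j=k,k-1,\dots,0$ in turn. This produces $(p,O\setminus P(j,R_j))$-tuples $a_j$, each the image of $a$ under a c.p.c. map. By (R1),
$$a\rightsquigarrow_{n_j,2\varepsilon}a_{j+1}-a_j .$$
Since $P(0,R_0)=X$, we have $a_0=0$. By (R2),
$$a\rightsquigarrow_{n_0+\dots+n_k,\ 2(k+1)\varepsilon}a .$$

Here $O$, $p$ and $\varepsilon$ were arbitrary, and every finite subset of $C_c(G)$ lies in the linear span of some $(p,O)$-tuple. Hence $\dim_{\rm nuc}C^*(G,\omega)+1\le\sum_jn_j$. For trivial $\omega$ this is the stated bound, and $\sum_{j\ge0}(j+1)3^{-j}=9/4<3$ gives the last inequality. ∎

## 6. $\mathcal Z$-stability

We use the following published results. All algebras are separable, and $\mathcal D$ is $\mathcal Z$ or $\mathcal O_\infty$.

- **(Z1)** A simple non-elementary algebra of finite nuclear dimension is $\mathcal Z$-stable [Wi, Ti].
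- **(Z2)** If $Q$ is compact, metrizable and finite-dimensional, then a $C(Q)$-algebra with $\mathcal D$-stable fibres is $\mathcal D$-stable [HRW].
- **(Z3)** $\mathcal D$-stability passes to ideals, quotients and extensions [TW].
- **(Z4)** A simple nuclear $\mathcal Z$-stable algebra is stably finite or purely infinite. In the second case it is $\mathcal O_\infty$-stable [R, Theorems 4.1.10 and 7.2.6].

### Proof of Theorem B

**(1)$\Leftrightarrow$(2).** This part does not need tameness. Write $[x]$ for the orbit of $x$. By [SW, Theorem 3.2], for $x\in X$ and $z\in\mathbb T^k$ the formula
$$\pi_{x,z}(f)\delta_y=\sum_{(y',g,y)\in G}z^gf(y',g,y)\,\delta_{y'}$$
defines an irreducible representation of $C^*(G)$ on $\ell^2([x])$. The same theorem says that every primitive ideal is the kernel of some $\pi_{x,z}$, and that $\ker\pi_{x,z}=\ker\pi_{y,z}$ when $\overline{[x]}=\overline{[y]}$.

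If $x$ is isolated in $[x]$, then $\pi_{x,1}(f)$ has rank one for some $f\in C_c(X)$. The image of $\pi_{x,1}$ then contains the compact operators, which gives an elementary subquotient.

Conversely, an elementary subquotient gives an irreducible representation whose image contains the compacts. Such a representation is determined up to equivalence by its kernel. So it is equivalent to some $\pi_{x,z}$, and to $\pi_{y,z}$ for every $y$ with $\overline{[y]}=\overline{[x]}$. Restricting to $C_0(X)$ shows that every such $y$ lies in $[x]$.

The points of $\overline{[x]}$ whose orbit is dense in $\overline{[x]}$ form a $G_\delta$ set. Thus $[x]$ is a countable $G_\delta$ set, and it has an isolated point by Baire's theorem.

**(4)$\Rightarrow$(3)$\Rightarrow$(2).** These implications hold for all C\*-algebras; see [APTV] and the proof of [F, Theorem C].

**(2)$\Rightarrow$(4).** This follows from Theorems A and O, with or without a cocycle.

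Here is a proof without Theorem O when there are finitely many ideals invariant under the gauge action $\alpha$ of $\mathbb T^k$. Take a maximal chain of such ideals. By (Z3), it suffices to treat a quotient $B$ of two consecutive ones. This $B$ has no nontrivial invariant ideal. We claim that $\operatorname{Prim}B$ is a torus.

Let $I$ be a primitive ideal of $B$ and let $C\subseteq\mathbb T^k$ be compact. Then $B/\bigcap_{z\in C}\alpha_z(I)$ embeds in $C(C,B/I)$. Extending pure states shows:

> $(*)$ Every primitive ideal containing $\bigcap_{z\in C}\alpha_z(I)$ contains $\alpha_z(I)$ for some $z\in C$.

For $C=\mathbb T^k$ the intersection is zero. So any two primitive ideals $I,J$ satisfy $J\supseteq\alpha_z(I)\supseteq\alpha_w(J)$ for some $z,w$. The set $\{w:\alpha_w(J)\subseteq J\}$ is a closed subsemigroup of a compact group, hence a subgroup. Both inclusions are therefore equalities.

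Thus $\mathbb T^k$ acts transitively on $\operatorname{Prim}B$, and there are no proper inclusions between primitive ideals. By $(*)$, the continuous surjection $z\mapsto\alpha_z(I)$ is closed. So $\operatorname{Prim}B$ is the quotient of $\mathbb T^k$ by a closed subgroup, as claimed.

By the Dauns–Hofmann theorem, $B$ is a $C(\operatorname{Prim}B)$-algebra with simple fibres. They are non-elementary by (2), and have finite nuclear dimension by Theorem A. Now (Z1) and (Z2) show that $B$ is $\mathcal Z$-stable. ∎

### Proof of Corollary C

By [KP], $C^*(\Lambda)=C^*(G)$ for the shift action on the zero-dimensional space $\Lambda^\infty$. Let $K$ be compact, and let $F$ be the finite set of ranges of its paths. A $T_i$-preimage of a given path is determined by its first edge of degree $e_i$. Therefore
$$\Delta_K(L)\le\sup_{v,i}|\Lambda^{e_i}v|\qquad\text{and}\qquad\Delta_K(L)\le(L+1)^k\sum_{v\in F}|v\Lambda^{(L+1)\mathbf 1}| .$$
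So the second and third hypotheses each imply tameness.

Suppose $k=1$. For each vertex $v$, list the edges $f_1,f_2,\dots$ with source $v$. Attach a chain $v\to v_1\to v_2\to\cdots$ with one new vertex for each listed edge, and move the source of $f_i$ to $v_i$. This delay preserves the stable isomorphism class of the algebra [BP]. The new graph is row-finite with no sources, and each vertex emits at most two edges. Its shift is therefore tame. Nuclear dimension and properties (2)–(4) of Theorem B are invariant under stable isomorphism.

Since (1)$\Leftrightarrow$(2) holds without tameness, it remains to compare (D) with (1). Condition (D) fails at $x$ exactly when $x$ is the only point of its orbit with range $x(0)$. Such an $x$ is isolated in its orbit. Conversely, if $x$ is the only point of its orbit that begins with $x(0,m)$, then (D) fails at $T^mx$.

The last assertion of the corollary follows from (Z1) and (Z4). ∎

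### Proof of Corollary D

Let $E$ be the graph with vertices $\Lambda^0$ and edges $\Lambda^{\mathbf 1}$. Its adjacency matrix is $A_1\cdots A_k$, it has no sources, and $E^\infty=\Lambda^\infty$. We first show that (D) is equivalent to Condition (K) for $E$.

If (D) fails, some path is isolated in its $\Lambda$-orbit, and hence in its $E$-orbit. Then $C^*(E)$ has an elementary subquotient, so $E$ fails (K) by [F, Theorem B].

Conversely, suppose a vertex $w$ has exactly one return path $\mu$ in $E$, of degree $p\mathbf 1$ in $\Lambda$. Then every element of $w\Lambda w$ with degree in $\mathbb N\mathbf 1$ is a power of $\mu$. Put $x=\mu^\infty$. Every point of $[x]$ with range $w$ has the form $\lambda x$ with $\lambda\in w\Lambda w$. Fix such a $\lambda$, of degree $g$.

Choose $m\in p\mathbb N\mathbf 1$ with $m\ge|\Lambda^0|g$. There are $0\le t<t'\le|\Lambda^0|$ with $x(m-tg)=x(m-t'g)$. The path
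$$\lambda'=x(0,m-t'g)\,x(m-tg,m)$$
lies in $w\Lambda w$ and has degree $m-(t'-t)g$. For every $n$, the path $\lambda\mu^n\lambda^{t'-t-1}\lambda'$ has degree in $\mathbb N\mathbf 1$, so it is a power of $\mu$. Hence $\lambda x=x$, and (D) fails.

The gauge-invariant ideals of $C^*(\Lambda)$ are generated by vertex projections [RSY], so there are finitely many. By Corollary C, Condition (K) for $E$ is equivalent to $\mathcal Z$-stability of $C^*(\Lambda)$.

Assume these conditions hold. Then $C^*(E)$ is $\mathcal O_\infty$-stable by [F, Theorem B], so its vertex projections are properly infinite. So are their images under the canonical homomorphism $C^*(E)\to C^*(\Lambda)$. Each simple fibre appearing in the proof of Theorem B contains a nonzero image of a vertex projection, and so is not stably finite. By (Z4), each such fibre is $\mathcal O_\infty$-stable. By (Z2) and (Z3), so is $C^*(\Lambda)$.

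Finally, $\mathcal O_\infty$-stability implies $\mathcal Z$-stability, because $\mathcal O_\infty\cong\mathcal O_\infty\otimes\mathcal Z$. ∎
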